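# The two-dimensional Ablowitz-Ladik model near the continuum limit: from nonlinearly stable solitary waves to a sharp discretization threshold and the arrest of collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the site-centered solitary wave of the two-dimensional Ablowitz-Ladik lattice is *nonlinearly* stable for every sufficiently small spacing $h$. Its spectral stability had previously been observed numerically. In the Salerno family, which joins this lattice to the standard discretization of the nonlinear Schrödinger (NLS) equation, stability switches exactly once, when the weight of the Ablowitz-Ladik term is $3/4+O(h^2)$. We obtain the leading term of the pseudo-conformal eigenvalue, and the sign and exact exponential rate of the translational ones. Finally, for weights above $3/4$, we show that general data of slightly supercritical power never focus down to the grid scale.

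***Introduction.*** The cubic NLS equation governs envelope waves in optics, plasmas and Bose-Einstein condensates [1]. In two dimensions (2d) it is critical. Its solitary wave, the Townes soliton $Q$, has a power $P_c$ that does not depend on the frequency, and arbitrarily small perturbations of it can collapse. A lattice breaks both the scaling and the translation symmetry, so the fate of this wave depends on how the equation is discretized.

We study the question on $h\mathbb Z^2$ for the Salerno family [2], whose 2d version was considered in [3]:

$$i\dot u=-\Delta_hu-|u|^2\Big[(1-\theta)u+\frac\theta4\sum_{\rm neighbors}u\Big],\qquad 0\le\theta\le1. \tag{1}$$

Here $\Delta_h$ is the five-point Laplacian. The case $\theta=0$ is the discrete NLS (DNLS) model, and $\theta=1$ is the Ablowitz-Ladik (AL-NLS) model. Kevrekidis, Herring, Lafortune and Hoq [4] found numerically that for small $h$ the AL-NLS soliton is spectrally stable and does not collapse, whereas the DNLS soliton is unstable. They asked how the choice of discretization controls this behavior.

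Two groups of small eigenvalues decide the matter. The pseudo-conformal pair is tied to the slope of the power. For the DNLS, Kevrekidis and Yang [5] give the limiting slope through a formal expansion; see [6] for a modulation approach to discretization effects. The translational pairs are smaller than any power of $h$, so no such expansion can tell whether they are stable. In the 1d DNLS they have been computed by perturbative methods and exponential asymptotics [7]. In higher dimensions, Jenkinson and Weinstein [8] constructed the DNLS waves and bounded the associated Peierls-Nabarro barrier from above, leaving its sign as a conjecture. We know of no earlier proof of stability, even spectral, for the 2d AL-NLS wave in this limit.

We first state the stability theorem and compute the power. We then treat the translational eigenvalues, by writing the relevant quadratic form as a sum of squares in Fourier space. This yields the spectrum and nonlinear stability. We end with a bound that arrests collapse for data that need not be near a soliton.

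***Solitary Waves and Stability.*** Let $a=\theta h^2/4$ and $\|u\|^2=h^2\sum|u|^2$, and let $\nabla_h$ be the forward difference gradient. Equation (1) conserves

$$P=h^2\sum\int_0^{|u|^2}\frac{ds}{1+as},\qquad E=\|\nabla_hu\|^2-h^2\sum\int_0^{|u|^2}\frac{s\,ds}{1+as}.$$

Since $a|u|^2\le e^{\theta P/4}-1$, the power controls $\|u\|$, and $\ell^2$ solutions are global. Standing waves $e^{i\Lambda t}v$ are critical points of $S_\Lambda=E+\Lambda P$. For real $v$ this means

$$(\Lambda-\Delta_h)v=\frac{(1+a\Lambda)v^3}{1+av^2}, \tag{2}$$

an instance of the known link between AL and saturable lattices [9]. By scaling, only $\Lambda h^2$ matters, so we work near $\Lambda=1$.

Let $Q>0$ be the radial solution of $-\Delta Q+Q=Q^3$, and set

$$Q_\Lambda=\sqrt\Lambda\,Q(\sqrt\Lambda x),\qquad \chi=\tfrac12(Q+x\cdot\nabla Q),\qquad J=\int(\Delta Q)^2 .$$

We use the following classical facts [10,11].

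**(Q1)** We have $\int Q^2=\int|\nabla Q|^2=\frac12\int Q^4=P_c$. Up to symmetries, $Q$ is the only optimizer of $\|f\|_4^4\le(2/P_c)\|f\|_2^2\|\nabla f\|_2^2$. Any sequence for which these three norms tend to those of $Q$ converges to $Q$ in $H^1$, up to phases and translations.

**(Q2)** The operator $L^0_+=1-\Delta-3Q^2$ has one negative eigenvalue, with a radial eigenfunction, and its kernel is spanned by $\partial_1Q,\partial_2Q$. It is $H^1$-coercive on $\{Q,\chi,\partial_1Q,\partial_2Q\}^\perp$. The operator $L_-^0=1-\Delta-Q^2$ annihilates $Q$ and is $H^1$-coercive on $Q^\perp$.

We write $f(x)=\int\hat f(\xi)e^{i\xi\cdot x}d\xi$. For lattice functions the integral is over the torus $\mathbb T_h$, whose points are always represented in $[-\pi/h,\pi/h]^2$. This formula embeds $\ell^2$ isometrically in $L^2(\mathbb R^2)$, and Sobolev norms of lattice functions refer to that extension. Lattice products become convolutions on $\mathbb T_h$. "Even" means even in each coordinate. Lemma 2 below shows that

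$$\kappa=-\lim_{|\xi|\to\infty}|\xi|^{-1}\ln\hat Q(\xi)$$

exists and lies in $(0,\infty)$.

**Theorem 1.** *For all sufficiently small $h$, all $\theta\in[0,1]$ and $\Lambda$ near $1$, Eq. (2) has a unique even solution $v_\Lambda$ in a fixed $H^2$ neighborhood of $Q$. The following hold uniformly in $\theta$.*

*(a) The power is*

$$P(v_\Lambda)=P_c+\frac{4\theta-3}{24}\,J\Lambda h^2+O(h^4), \tag{3}$$

*and this expansion may be differentiated in $\Lambda$ and $\theta$. The slope $P'=dP/d\Lambda$ at $\Lambda=1$ vanishes at exactly one value $\theta_c(h)=3/4+O(h^2)$.*

*(b) In a disc about the origin that does not depend on $h$, the spectrum of the linearization at $v_1$ consists of $0$, a pair $\pm\lambda_c$ and a double pair $\pm\lambda_t$, where*

$$\lambda_c^2=-\Big(\frac{4J}{3\|xQ\|_2^2}+o(1)\Big)(\theta-\theta_c)h^2,\qquad \lambda_t^2=-\exp\Big(-\frac{2\pi\kappa+o(1)}h\Big). \tag{4}$$

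*The rest of the spectrum is purely imaginary.*

*(c) If $\theta>\theta_c(h)$, and in particular for the AL-NLS, the wave is orbitally stable: solutions stay arbitrarily close in $\ell^2$ to the circle $\{e^{i\gamma}v_1\}$ for all time if they start sufficiently close to it. No symmetry of the perturbation is required. If $\theta<\theta_c(h)$, the wave is linearly and orbitally unstable.*

For $\theta=0$, Eq. (3) confirms the formal prediction of [5].

*Proof of existence and of (a).* Let $I_hF$ be the lattice function obtained by sampling $F$. Its transform is the periodization of $\hat F$, so Cauchy-Schwarz gives $\|I_hF-F\|_2\le Ch^2\|F\|_{H^2}$. The symbol $\sigma=4h^{-2}\sum_j\sin^2(h\xi_j/2)$ of $-\Delta_h$ satisfies

$$c|\xi|^2\le\sigma\le|\xi|^2,\qquad \sigma=|\xi|^2-\frac{h^2}{12}(\xi_1^4+\xi_2^4)+O(h^4|\xi|^6).$$

Hence $(\Lambda-\Delta_h)^{-1}I_h=(\Lambda-\Delta)^{-1}+O(h^2)$ as operators on the algebra $H^2(\mathbb R^2)$. Equation (2) is therefore an $O(h^2)$ holomorphic perturbation of $v=(\Lambda-\Delta)^{-1}v^3$.

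By (Q2), the linearization of the latter at $Q$ is invertible on even functions. The implicit function theorem gives a locally unique solution $v_\Lambda=Q_\Lambda+O(h^2)$ in $H^2$. It is holomorphic in $(\Lambda,\theta)$ on a fixed complex neighborhood of $\{1\}\times[0,1]$. By uniqueness it is symmetric under $x_1\leftrightarrow x_2$.

Extend $S_\Lambda$ holomorphically from real functions. Since $v_\Lambda$ is critical, $S_\Lambda(v_\Lambda)=S_\Lambda(I_hQ_\Lambda)+O(h^4)$. Since $Q_\Lambda$ is bounded in every $H^s$, Poisson summation replaces lattice sums by integrals up to $O(h^4)$. We obtain

$$S_\Lambda(I_hQ_\Lambda)=\Lambda P_c+\beta\Lambda^2h^2+O(h^4), \tag{5}$$

$$\beta=-\frac1{12}\sum_j\int(\partial_j^2Q)^2+\frac\theta4\int\Big(\frac{Q^6}3-\frac{Q^4}2\Big).$$

The angular mean of $\cos^4+\sin^4$ is $3/4$, so $\sum_j\int(\partial_j^2Q)^2=3J/4$. Also $J=\int(Q-Q^3)^2=\int Q^6-3P_c$, so the last integral equals $J/3$. Both corrections are thus multiples of $J$, and

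$$\beta=\frac{4\theta-3}{48}\,J .$$

Finally, $P(v_\Lambda)=\frac d{d\Lambda}S_\Lambda(v_\Lambda)$, and Cauchy's estimates let us differentiate the remainder. ∎

From now on $\Lambda=1$. Put $\phi=\sqrt{1+a}\,v_1$, $\delta=a/(1+a)\le h^2/4$ and $G=(1-\Delta_h)^{-1}$. We use the same letter for a Fourier multiplier and its symbol. Then

$$\phi=G\,n(\phi),\qquad n(\phi)=\frac{\phi^3}{1+\delta\phi^2}. \tag{6}$$

With $D=1+\delta\phi^2$, a perturbation $p+iq$ obeys the linearized equations $\dot p=DL_-q$ and $\dot q=-DL_+p$, where

$$L_+=1-\Delta_h-n'(\phi),\qquad L_-=1-\Delta_h-\phi^2/D .$$

We record two consequences of $\phi\to Q$ in $H^2$.

First, $\hat\phi\to\hat Q$ in $L^1$. Moreover $h^2\sum|n(\phi)-Q^3|\to0$, so by (6) the convergence $\hat\phi\to\hat Q$ is also uniform.

Second, suppose lattice potentials $U_h$ converge uniformly to a Schwartz function $U$. Then $G^{1/2}U_hG^{1/2}$, extended by zero, converges in operator norm to its continuum counterpart. Indeed, we may replace $U_h$ by $I_hU$. Frequencies $|\xi|>R$ then contribute $O(1/R)$, and on $|\xi|\le R$ the kernels converge uniformly. It follows that $L_\pm\to L^0_\pm$ in the norm resolvent sense.

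By (Q2), $L_-$ therefore has kernel spanned by $\phi$, and $L_-\ge c>0$ on $\phi^\perp$. Below $c$, the spectrum of $L_+$ consists of a simple eigenvalue less than $-c$, in the even sector, and a double eigenvalue $\nu=o(1)$. One eigenfunction for $\nu$ is odd in $x_1$ and even in $x_2$, and the other is obtained by exchanging the coordinates.

***The Translational Eigenvalues.*** Stability requires $\nu\ge0$. We prove more.

**Proposition.** *The eigenvalue $\nu$ is positive, and $\nu=\exp[-(2\pi\kappa+o(1))/h]$.*

Positivity of Fourier transforms has long been used in stability theory [12], and a related positivity argument for separatrix splitting is due to Suris [13]. The obstacle here is that the Taylor coefficients of $n$ alternate in sign. We remove it by the change of variable

$$w=\phi-b\,n(\phi),\qquad b=\tfrac89\delta .$$

**Lemma 1.** *For $3\delta w^2<1$ we have $n=\sum_{m\ge1}c_mw^{2m+1}$, with $c_1=1$ and $0\le c_m\le C(3\delta)^{m-1}$.*

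*Proof.* Assume $\delta>0$, and set $t=\sqrt{\delta/3}\,\phi$ and $z=\sqrt{3\delta}\,w$. Then $z=(3t+t^3)/(1+3t^2)$, that is, $t=\tau(z):=\tanh(\frac13\operatorname{artanh}z)$.

The function $\tau$ is odd, bounded and holomorphic off the real rays $|z|\ge1$. It maps the upper half-plane into itself. By Cauchy's formula its odd Taylor coefficients are

$$\tau_j=\frac1\pi\int_{|x|>1}\operatorname{Im}\tau(x+i0)\,x^{-j-1}dx\in[0,C].$$

From $n=(\phi-w)/b$ we get $c_m=\frac{81}8\tau_{2m+1}(3\delta)^{m-1}$, and $\tau_3=8/81$. ∎

Equation (6) becomes

$$\hat w=\Gamma\hat n,\qquad \hat n=\sum_mc_m\hat w^{*(2m+1)},\qquad \Gamma=G-b. \tag{7}$$

The multiplier $\Gamma$ can change sign, but it is positive near the $\xi_1$ axis. Define the strips

$$\Sigma=\{h|\xi_2|\le\tfrac14\},\qquad\Sigma'=\{h|\xi_2|<\tfrac12\}.$$

On $\Sigma'$ we have $b(1+\sigma)\le\frac29(\frac{17}4+h^2)<\frac{19}{20}$ for small $h$. Thus

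$$G/20\le\Gamma\le G\quad\text{on }\Sigma'. \tag{8}$$

For the integrable 1d AL chain, $\delta\approx h^2/2$ and this step fails. That is consistent with the absence of pinning there.

**Lemma 2.** *The transform $\hat Q$ is positive and radially nonincreasing, and the limit defining $\kappa$ exists in $(0,\infty)$.*

*Proof.* Replace $\hat f$ by the symmetric decreasing rearrangement of $|\hat f|$. This preserves $\|f\|_2$, does not increase $\|\nabla f\|_2$, and does not decrease $\|f\|_4$ [14]. By the uniqueness in (Q1), $\hat Q$ is nonnegative and nonincreasing. The equation $(1+|\xi|^2)\hat Q=\hat Q^{*3}$ then makes it positive.

Take $r,s\ge1$ and a unit vector $e$. In the convolution at $(r+s)e$, restrict two variables to the unit discs about $(r-1)e$ and $(s-1)e$. This gives

$$\hat Q(r+s)\ge c\,(r+s)^{-2}\hat Q(r)\hat Q(s).$$

The de Bruijn-Erdős theorem [15] states that $a_j/j$ has a limit in $[-\infty,\infty)$ whenever $a_{j+k}\le a_j+a_k+f(j+k)$, with $f\geq0$ nondecreasing and $\sum f(j)/j^2<\infty$. Applied to $a_j=-\ln\hat Q(j)$, and combined with monotonicity, it shows that $\kappa$ exists and is finite.

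Finally, $X(M)=\int e^{\min(|\xi|,M)/R}\hat Q$ satisfies $X(M)\le eX(0)+R^{-2}X(M)^3$. For large $R$, continuity in $M$ forces $X(M)\le3X(0)$ for all $M$. Hence $\kappa\ge1/R$. ∎

Write $\|F\|_\rho=\int_{\mathbb T_h}e^{\rho|\xi|}|F|$, a norm that is submultiplicative under convolution. We write $X\preceq Y$ if, for each $\epsilon>0$, we have $X\le e^{\epsilon/h}Y$ for all small $h$, uniformly in $\xi$ and $\theta$. The next observation will be used three times.

**Lemma 3.** *Let $d$ be 1-Lipschitz on $\mathbb T_h$, let $K\ge0$ with $\|K\|_\rho\le C_0$, and choose $R$ so that $C_0G\le1/2$ for $|\xi|>R$. Suppose a bounded $F\ge0$ satisfies*

$$F\le Ae^{-\rho d}+\mathbf 1_{|\xi|>R}\,G\,(K*F).$$

*Then $F\le2Ae^{-\rho d}$ and $K*F\le2C_0Ae^{-\rho d}$.*

*Proof.* If $N=\sup e^{\rho d}F$, then $K*F\le C_0Ne^{-\rho d}$. Hence $N\le A+N/2$. ∎

**Lemma 4.** *Fix $0<\rho<\kappa$. For small $h$, each of $F=\hat\phi,\hat n,\hat w$ satisfies $\|F\|_\rho\le C$ and $|F|\le Ce^{-\rho|\xi|}$. On $\Sigma$ we have $\hat\phi\ge\hat w\succeq e^{-\kappa|\xi|}$.*

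*Proof.* *Upper bounds.* Let $X_0=1+\int e^{\rho|\xi|}\hat Q$. Fix a large $R$ and split the integral at $|\xi|=R$. For small $h$ and $0\le s\le\rho$, Eq. (6) shows that $X=\|\hat\phi\|_s$ obeys

$$X\le X_0+\frac{CR^{-2}X^3}{1-\delta X^2}$$

as long as $\delta X^2<1$. So $X\le X_0+1$ implies $X\le X_0+\frac12$. Continuity from $s=0$ bounds $\|\hat\phi\|_\rho$.

Lemma 3, with $d=|\xi|$ and $K=|\widehat{\phi^2/D}|$, gives the pointwise bound on $\hat\phi$. The bounds on $\hat n$ and $\hat w$ follow.

*The negative part.* Let $\hat w_\pm=\max(\pm\hat w,0)$ and $K=\sum(2m+1)c_m|\hat w|^{*2m}$. Since $c_m\ge0$,

$$\hat n\ge\hat w_+^{*3}-K*\hat w_- .$$

By (8), $\hat w_-\le G\,(K*\hat w_-)$ on $\Sigma'$. On any fixed disc, $\hat w_-=0$ for small $h$, because $\hat w\to\hat Q>0$ uniformly. Now consider the 1-Lipschitz function

$$d_0(\xi)=\min_{\xi'\notin\Sigma'}\big(|\xi'|+|\xi-\xi'|\big).$$

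It equals $|\xi|$ outside $\Sigma'$, so $\hat w_-\le Ce^{-\rho d_0}$ there. Lemma 3 gives $K*\hat w_-\le Ce^{-\rho d_0}$ everywhere.

For $\xi\in\Sigma$ and $k=h\xi_1$ we have

$$h(d_0-|\xi|)\ge\sqrt{k^2+9/16}-\sqrt{k^2+1/16}>1/15 .$$

Take $\rho<\kappa<\rho'$ with $\sqrt2\pi(\rho'-\rho)<\rho/15$. Then on $\Sigma$,

$$\hat w\ge\frac{\hat w_+^{*3}}{20(1+|\xi|^2)}-o(1)\,e^{-\rho'|\xi|}. \tag{9}$$

*Lower bound.* Fix a large $A$. By Lemma 2 there is $R\ge24$ such that, for small $h$,

$$\hat w(\xi)\ge A|\xi|e^{-\rho'|\xi|} \tag{10}$$

holds for $R/4\le|\xi|\le R$.

Let $\xi\in\Sigma$ with $|\xi|>R$. In (9), restrict two convolution variables to the unit disc about $\xi/3$. All three variables then lie in $\Sigma$. Their lengths lie in $[|\xi|/4,|\xi|/2]$ and add up to at most $|\xi|+4$. If (10) holds at these points, then

$$\hat w(\xi)\ge\big(cA^3|\xi|-o(1)\big)e^{-\rho'|\xi|},$$

with $c$ independent of $A$ and $R$. This implies (10) at $\xi$ once $cA^2\ge2$.

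Induction over dyadic shells proves (10) on $\Sigma\cap\{|\xi|\ge R/4\}$, and $\hat w\ge c$ on the remaining disc. Since $\rho'$ is arbitrarily close to $\kappa$, the lower bound follows. Finally, $\hat\phi=(G/\Gamma)\hat w\ge\hat w$ on $\Sigma$. ∎

*Proof of the Proposition.* We work with functions odd in $x_1$ and even in $x_2$.

*Step 1: the eigenfunction.* Define $\zeta_0$ by $\hat\zeta_0=i\xi_1\hat\phi$, so that $\zeta_0\to\partial_1Q$ in $L^2$. Expanding (6) gives

$$\widehat{L_+\zeta_0}(\xi)=i\sum_{j\ge0}(-\delta)^j\int\Big(\xi_1-\sum_l\xi^l_1\Big)\prod_{l=1}^{2j+3}\hat\phi(\xi^l),$$

where the integral is over $\sum_l\xi^l=\xi$ in $\mathbb T_h$. The bracket is $O((j+1)/h)$. It vanishes unless the first components wrap around the torus, and in that case

$$\sum_l|\xi^l|\ge d_1(\xi):=\big[(2\pi/h-|\xi_1|)^2+\xi_2^2\big]^{1/2}.$$

Lemma 4 therefore gives $|\widehat{L_+\zeta_0}|\preceq e^{-\kappa d_1}$. Since $d_1\ge\pi/h$ and $d_1+|\xi|\ge2\pi/h$, we obtain

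$$\|L_+\zeta_0\|^2+|\langle\zeta_0,L_+\zeta_0\rangle|\preceq e^{-2\pi\kappa/h}.$$

Let $\zeta=\zeta_0+r$ be the orthogonal projection of $\zeta_0$ onto the eigenspace of $\nu$. The spectral gap gives $c\|r\|\le\|L_+r\|\le\|L_+\zeta_0\|$. Moreover $\nu\|\zeta\|^2=\langle\zeta_0,L_+\zeta_0\rangle-\langle r,L_+r\rangle$. Thus

$$\|r\|\preceq e^{-\pi\kappa/h},\qquad|\nu|\preceq e^{-2\pi\kappa/h}. \tag{11}$$

The eigenvalue equation shows that $\hat\zeta$ is uniformly bounded and that

$$\hat r=G\big[\widehat{n'(\phi)}*\hat r+\nu\hat\zeta-\widehat{L_+\zeta_0}\big].$$

By Cauchy-Schwarz, $|\hat r|\preceq e^{-\pi\kappa/h}$. Lemma 3 improves this to

$$|\hat r|\preceq e^{-\kappa d_2},\qquad d_2=\min\{d_1,\ \pi/h+|\xi|,\ 2\pi/h\}. \tag{12}$$

Note that $hd_2$ is a fixed continuous function of $h\xi$. It is at least $\pi$, with equality only at $h\xi=0$ and $h\xi=(\pm\pi,0)$.

*Step 2: a sum of squares.* Call a quantity *negligible* if it is $O(e^{-(2\pi\kappa+c)/h})$ for some $c>0$. Let $V=dn/dw=n'/(1-bn')$, and introduce the symmetric form

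$$B(y,y')=\langle y-V\Gamma y,\ \Gamma y'\rangle .$$

Take $y=G^{-1}\zeta=(n'+\nu)\zeta$. Then $\Gamma y=\zeta-by$, and substitution gives $y-V\Gamma y=\nu(1+bV)\zeta$. Hence $B(y,y)=(1+o(1))\,\nu\|\zeta\|^2$.

Define $g=\xi_1+\gamma$, where $\gamma=\hat r/(i\hat\phi)$ on $\Sigma$ and $\gamma=0$ elsewhere. The function $g$ is real, odd in $\xi_1$ and even in $\xi_2$. We have $y=y_1+y_2$, with

$$\hat y_1=ig\hat n,\qquad\hat y_2=(1+\sigma)\,\hat r\,\mathbf 1_{\Sigma^c}.$$

By (12), $\|y_2\|^2$ is negligible. By (11), so is $B(y,y_2)=O(|\nu|\,\|y_2\|)$. Therefore

$$(1+o(1))\,\nu\|\zeta\|^2=B(y_1,y_1)+\text{negligible}. \tag{13}$$

Now use $\Gamma\hat y_1=ig\hat w$, Eq. (7), and $V=\sum(2m+1)c_mw^{2m}$. Write $g_l=g(\xi^l)$ and integrate over $\xi^1+\dots+\xi^{2m+2}=0$ in $\mathbb T_h$. Then

$$\begin{aligned}\frac{B(y_1,y_1)}{(2\pi)^2}&=\sum_mc_m\int\big[g_1^2+(2m+1)g_1g_2\big]\prod_l\hat w(\xi^l)\\&=\sum_m\frac{c_m}{2m+2}\int\Big(\sum_lg_l\Big)^2\prod_l\hat w(\xi^l).\end{aligned} \tag{14}$$

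The second line follows by symmetrization. Its integrand is nonnegative when every $\xi^l$ lies in $\Sigma$.

*Step 3: the part of (14) with some $\xi^l\notin\Sigma$ is negligible.* We use

$$\Big(\sum_lg_l\Big)^2\le2\Big(\sum_l\xi_1^l\Big)^2+(4m+4)\sum_l\gamma(\xi^l)^2 .$$

The first term is $O(m^2/h^2)$. Where it is nonzero, $\sum|\xi^l_1|\ge2\pi/h$. Since also $\sum|\xi_2^l|\ge1/(4h)$, we get $h\sum|\xi^l|\ge\sqrt{4\pi^2+1/16}>2\pi$. Lemma 4, with $\rho$ close to $\kappa$, makes this contribution negligible.

In the second term we may assume that the argument of $\gamma$ is $\xi^1\in\Sigma$, and that $\xi^2\notin\Sigma$. By (12) and Lemma 4,

$$\gamma(\xi^1)^2\,\hat w(\xi^1)\preceq\exp\big[-\kappa\big(2d_2(\xi^1)-|\xi^1|\big)\big].$$

Also $\sum_{l\ge2}|\xi^l|\ge|\xi^2|+|\xi^1+\xi^2|$. Integrating over $\xi^2,\dots,\xi^{2m+2}$ and using $\|\hat w\|_\rho\le C$, it suffices to show that

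$$2hd_2(\xi^1)+h\big(|\xi^2|+|\xi^1+\xi^2|-|\xi^1|\big)\ge2\pi+c .$$

The first summand is at least $2\pi$ and the second is nonnegative. The first equals $2\pi$ only at $h\xi^1=0$ or $(\pm\pi,0)$. At those points the second is strictly positive whenever $h|\xi^2_2|\ge1/4$. Compactness in $(h\xi^1,h\xi^2)$ supplies $c>0$.

In both cases the constants grow at most like $C^m$. The sum over $m$ converges, because $c_m\le C(3\delta)^{m-1}$ and $\delta\to0$.

*Step 4: the lower bound.* In the remaining, nonnegative part of (14), keep only the term $m=1$ and the region

$$|\xi^3|\le1,\qquad|\xi^4|\le1,\qquad|\xi^1_2|\le1 .$$

There $|\xi^1|,|\xi^2|\le\pi/h+3$, so Lemma 4 gives $\prod_l\hat w(\xi^l)\succeq e^{-2\pi\kappa/h}$.

Let $\xi_1^1$ run once around its circle, with $\xi^1_2,\xi^3,\xi^4$ fixed. Both $g_1$ and $g_2$ have mean zero, because $g$ is periodic and odd in its first argument. The mean of $(\sum g_l)^2$ is therefore at least $(g_3+g_4)^2$. On the unit disc $g=\xi_1+o(1)$, so the integral of $(g_3+g_4)^2$ is bounded below by a positive constant.

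Thus $B(y_1,y_1)\succeq e^{-2\pi\kappa/h}$. Together with (11) and (13), this proves the Proposition. ∎

***Spectrum and Nonlinear Stability.*** We now know that $L_+$ is invertible and has exactly one negative eigenvalue. The remaining steps follow the framework of Vakhitov and Kolokolov and of Grillakis, Shatah and Strauss [16].

*Proof of Theorem 1(b).* Set $\tilde L_\pm=D^{1/2}L_\pm D^{1/2}$ and $\tilde\phi=D^{-1/2}\phi$, so that $\tilde\phi$ spans $\ker\tilde L_-$. Differentiating the stationary equation in $\Lambda$ gives

$$s:=\langle\tilde L_+^{-1}\tilde\phi,\tilde\phi\rangle=-\tfrac12(1+a)P'.$$

A number $\lambda\ne0$ is in the spectrum of the linearization exactly when $z=-\lambda^2$ is in the spectrum of the self-adjoint operator

$$T=\tilde L_-^{1/2}\tilde L_+\tilde L_-^{1/2}\quad\text{on }\tilde\phi^\perp .$$

The essential spectrum of $T$ lies in $[1,\infty)$. Let $Y$ be the inverse of $\tilde L_-$ on $\tilde\phi^\perp$, extended by zero. It is bounded uniformly in $h$. The min-max values of $T$ are those of $\langle p,\tilde L_+p\rangle/\langle p,Yp\rangle$ on $\tilde\phi^\perp$. We examine each parity sector.

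For functions odd in both variables, the quotient is at least $c$.

For functions odd in exactly one variable, the first min-max value is at least $c\nu$ and the second is at least $c$. The trial function $p=D^{-1/2}\zeta$ has numerator $\nu\|\zeta\|^2$. Its denominator is at least $\|p\|^4/\langle\zeta,L_-\zeta\rangle\ge c$, since $L_--L_+$ is uniformly bounded. So the lowest eigenvalue lies in $[c\nu,C\nu]$, which gives $\lambda_t$.

On even functions, $\tilde L_+-zY$ has a uniformly bounded inverse for $|z|\le z_0$, with $z_0$ independent of $h$. The eigenvalue problem reads $(\tilde L_+-zY)p\in\mathbb R\tilde\phi$ with $p\perp\tilde\phi$. Equivalently,

$$0=\langle(\tilde L_+-zY)^{-1}\tilde\phi,\tilde\phi\rangle=s+z\,\langle\tilde L_+^{-1}\tilde\phi,Y\tilde L_+^{-1}\tilde\phi\rangle+O(z^2).$$

Since $L_+^0\chi=-Q$ and $L_-^0(|x|^2Q)=-8\chi$, the coefficient of $z$ tends to

$$-\tfrac18\langle\chi,|x|^2Q\rangle=\tfrac1{16}\|xQ\|_2^2 .$$

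For small $z_0$ there is therefore exactly one root, $z=(8+o(1))P'/\|xQ\|_2^2$. By part (a), $P'=(J/6+o(1))(\theta-\theta_c)h^2$. This gives $\lambda_c$.

Finally, the form of $\tilde L_+$ has one negative direction. With respect to this form, $\tilde\phi^\perp$ is the orthogonal complement of the vector $\tilde L_+^{-1}\tilde\phi$, on which the form takes the value $s$. So the form is nonnegative on $\tilde\phi^\perp$ if $s\le0$, and coercive there if $s<0$. If $s>0$, the root just found accounts for its only negative direction. Hence $T$ has no other negative spectrum. ∎

*Proof of Theorem 1(c).* Let $\theta>\theta_c$, so that $s<0$. Then $L_+$ is coercive on the orthogonal complement of $\phi/D$, which is the direction of the gradient of $P$ at $v_1$. The Hessian of $S_1$ at $v_1$ is $2\operatorname{diag}(L_+,L_-)$. Consider the conserved, phase-invariant functional

$$S_1(u)+M\,\big(P(u)-P(v_1)\big)^2 .$$

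It is critical at $v_1$, and for large $M$ its Hessian is coercive on the complement of $iv_1$. Near the orbit, its excess over $S_1(v_1)$ is thus comparable to the squared distance from the orbit, with constants depending on $h$. This proves stability.

If $\theta<\theta_c$, the spectrum in the open right half-plane consists of one real eigenvalue. In the rotating frame, the unstable manifold theorem gives a nonconstant solution that tends to $v_1$ as $t\to-\infty$. It lies off the orbit, which consists of equilibria. This proves instability. ∎

***Absence of Collapse.*** Theorem 1 concerns a small neighborhood of one wave. The sign of $\beta$ also controls solutions far from it. Define

$$\mu(u)=h^2\|\nabla_hu\|^2/P_c ,$$

so that $\mu^{-1/2}$ measures the width of $u$ in lattice sites.

**Theorem 2.** *Fix $\theta\in(3/4,1]$. There are $\mu_0,\eta_0,C>0$ with the following property. Let $h>0$ and $0<\eta\le\eta_0$, and suppose that*

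$$P(u_0)\le P_c+\eta,\qquad h^2E(u_0)\le\eta^2,\qquad\mu(u_0)\le\mu_0 .$$

*Then for all $t$,*

$$\mu(u(t))\le C\eta,\qquad\max_x h^2|u(x,t)|^2\le C\sqrt\eta .$$

Samples of any fixed Schwartz function of power less than $P_c+\eta$ satisfy the hypotheses for small $h$. This includes data of negative energy, which blow up in the continuum [1]. On the lattice they remain at least $c\eta^{-1/2}$ sites wide, and no site ever holds more than a fraction $O(\sqrt\eta)$ of the power. The order of the bound on $\mu$ is optimal, because the waves of Theorem 1 have $E<0$ and $\mu\sim(P-P_c)/(2\beta)$.

*Proof.* We claim that, for small $h$ and $\eta$,

$$\|\nabla_hu\|^2=P_c,\quad P(u)\le P_c+\eta\quad\Longrightarrow\quad E(u)\ge\tfrac12\beta h^2-2\eta. \tag{15}$$

Suppose this fails along a sequence with $h,\eta\to0$. Then $u$ is bounded in $H^1$, and by Hausdorff-Young also in the lattice norm $\|u\|_4=(h^2\sum|u|^4)^{1/4}$. Hence $\|u\|^2=P+O(h^2)$. Since $E\ge P_c-\frac12\|u\|_4^4$, we also have $\|u\|_4^4\ge2P_c-o(1)$.

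Let $u^\flat$ be the part of $u$ with $|\xi|\le h^{-1/2}$. Hausdorff-Young gives $\|u-u^\flat\|_4\to0$. The lattice and continuum $L^4$ norms of $u^\flat$ coincide, and its two gradient norms agree up to $o(1)$. By (Q1), $u^\flat\to Q$ in $H^1$ up to phases and translations. This exhausts $\|\nabla_hu\|^2$, so $u$ converges in the same sense.

Choose the point of the family $\{e^{i\alpha}Q_\Lambda(\cdot-x_0)\}$ nearest to $u$ in $L^2$. Then $\Lambda\to1$, and by the lattice symmetries we may take $\alpha=0$ and $|x_0|\le h$. Write

$$u=q+f,\qquad q=I_hQ_\Lambda(\cdot-x_0),\qquad f=f_1+if_2,\qquad\|f\|_{H^1}\to0 .$$

By minimality, the products $\langle f_1,\chi\rangle$, $\langle f_1,\partial_jQ\rangle$ and $\langle f_2,Q\rangle$ are $o(\|f\|)+O(h^4)$.

We expand $S_\Lambda$ about $q$. Its value there is given by (5), whose derivation does not depend on $x_0$. Its gradient is $O(h^2)$ in $\ell^2$, and the cubic remainder is $O(\|f\|_{H^1}^3)$. The coercivity in (Q2) passes to its Hessian, by the norm convergence of $G^{1/2}U_hG^{1/2}$ noted above. Hence

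$$E(u)+\Lambda P(u)\ge\Lambda P_c+\beta\Lambda^2h^2-Ch^4+c\|f\|_{H^1}^2-C\langle f_1,q\rangle^2 .$$

Let $m=P(u)-P_c$, so that $m\le\eta$ and $m\to0$. We have $2\langle f_1,q\rangle=m+O(h^2+\|f\|^2)$. Far along the sequence, therefore,

$$E(u)\ge\beta\Lambda^2h^2-Ch^4-\Lambda m-Cm^2\ge\tfrac12\beta h^2-2\eta .$$

This contradiction proves (15).

The rescaling $u\mapsto ku(k\,\cdot)$, $h\mapsto h/k$ preserves $P$, $\mu$ and $h^2E$. So (15) says that, for any $h$,

$$h^2E\ge\tfrac12\beta\mu^2-2\eta\mu\qquad\text{whenever }\mu\le\mu_0\text{ and }P\le P_c+\eta .$$

Along our solution, $\mu\le\mu_0$ thus implies $\mu\le C\eta$. Choose $\eta_0$ with $C\eta_0<\mu_0$. Continuity in time then gives the first bound. The second follows from the discrete Gagliardo-Nirenberg inequality:

$$h^2|u(x)|^2\le h\|u\|_4^2\le Ch\|u\|\,\|\nabla_hu\| .\qquad∎$$

***Conclusions.*** We have shown that the 2d AL-NLS soliton is nonlinearly stable arbitrarily close to the continuum limit. Lattice dispersion lowers the slope of the power by $Jh^2/8$, while the averaged nonlinearity raises it by $\theta Jh^2/6$. Their balance places the threshold at $\theta=3/4$ in the limit. The translational modes are stable throughout the family, with an exponential rate fixed by the Townes profile alone. Above the threshold, the same balance stops slightly supercritical solutions well short of the grid scale.

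Several questions remain. The argument gives neither the algebraic prefactor of $\lambda_t$ nor an explicit range of $h$, so it does not reach the instability window computed in [4]. It also does not treat bond- or cell-centered waves, which the conjecture of [8] involves. It would be of interest to extend the identity (14) to those waves and to other lattice geometries.
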